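\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Hm}{H^{(m)}}

\begin{document}

\title{Instability of localization in infinite translation-invariant chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Harrow showed that a random translation-invariant perturbation destroys localization. Their theorems concern infinite-time averages on a finite ring and assume conjectures about its spectrum. We prove the instability directly on the infinite chain, with bounds valid at every time and, for qubits, with no unproved hypothesis. For any translation-invariant finite-range qubit Hamiltonian, an arbitrarily small random translation-invariant perturbation almost surely has the following effects. (i) Integrals of motion: No nontrivial operator with absolutely summable Pauli coefficients is conserved. (ii) Scrambling: For any $\kappa>2\log2$, the infinite-temperature out-of-time-ordered commutator of every nontrivial local operator has norm at least $ce^{\gamma|t|-\kappa|x|}$ at some site $x$, with $c,\gamma>0$. (iii) Light cone: In operator norm, this reverse Lieb--Robinson inequality holds for single-site operators whenever $\kappa$ exceeds twice the residual entropy. If that entropy vanishes, logarithmic light cones of every localization length are excluded.
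\end{abstract}

\section{Introduction}

A localized quantum system keeps a local memory of its initial state forever. In disordered systems this is the subject of Anderson localization and many-body localization (MBL) \cite{AABS19}. On an infinite chain, the standard signatures of localization include
\begin{itemize}
\item quasi-local integrals of motion \cite{SPA13, HNO14};
\item out-of-time-ordered correlators (OTOC) that spread at most logarithmically in time \cite{HZC17};
\item a zero-velocity Lieb--Robinson bound or a logarithmic light cone \cite{HSS12, KCA14, NR21},
\begin{equation} \label{log}
\|[A_0(t),B_x]\|\le C(1+|t|)^ae^{-\kappa|x|},
\end{equation}
where $1/\kappa$ plays the role of a localization length.
\end{itemize}

Can these signatures occur stably without disorder? There are fine-tuned translation-invariant (TI) models with localized dynamics \cite{SKKM17}. Heuristic arguments and numerical work suggest that in generic TI models localization is only transient \cite{DH14, YLC16}.

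Huang and Harrow \cite{HH19} gave a rigorous version of this expectation. They showed that on a TI ring of $n$ spins the energy profile becomes uniform, OTOC decays to $O(1/n)$, and random product states thermalize. These conclusions assume non-degenerate levels or gaps, which they conjectured to be generic. Moreover, the limit $t\to\infty$ is taken before $n\to\infty$. The conclusions are therefore compatible with a ring that relaxes only after a time exponential in $n$, and whose infinite-volume limit has all three signatures above.

In this paper we take the thermodynamic limit first. Starting from any TI finite-range qubit Hamiltonian, we show that an arbitrarily small random TI perturbation almost surely has three consequences.
\begin{itemize}
\item Integrals of motion: No conserved operator other than a scalar has absolutely summable Pauli coefficients.
\item Scrambling: The OTOC of every nontrivial local operator has an exponential tail that advances linearly in time.
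\item Light cone: The Lieb--Robinson velocity is positive, and (\ref{log}) fails, for every $\kappa$ greater than twice the residual entropy.
\end{itemize}

The proofs use a many-body analogue of Bloch theory. Winding the chain around a ring of fixed length intertwines the two dynamics exactly. A complex twist of this map produces ``Bloch waves'' of the infinite chain with non-real frequencies. The energy currents of the ring eigenstates take the place of group velocities.

\section{Results}

Each site of $\mathbb Z$ carries a spin of dimension $d$. A Pauli operator is one of the $d^2$ generalized Pauli unitaries on a site, and a Pauli string is a finite tensor product of them. We write $\langle X\rangle$ for the normalized trace, $\|X\|$ for the operator norm, and $\|X\|_F=\langle X^\dag X\rangle^{1/2}$. The normalized partial trace over the sites outside $[-r,r]$ is $\E_r$, and $T$ translates operators one site to the right.

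Let $h$ be a Hermitian operator on the sites $0,\ldots,k-1$, where $k\ge2$, and let $h_x=T^xh$. The Hamiltonian $H=\sum_xh_x$ generates the dynamics
\begin{equation}
X(t)=e^{it\delta}X,\qquad\delta X=\sum_x[h_x,X].
\end{equation}
For an interval $I$, let $H_I$ be the sum of the terms supported in $I$. For $m\ge4k$, let $\Hm$ be the Hamiltonian with the same terms on a ring of $m$ sites. It acts on $\cK=(\mathbb C^d)^{\otimes m}$, of dimension $D=d^m$. The energy current across the bond $(-1,0)$, on the chain or on the ring, is
\begin{equation}
j=i\sum_{-k<x<0\le y<k}[h_x,h_y].
\end{equation}

\begin{definition}[non-degenerate currents]
The ring of length $m$ has non-degenerate currents if the eigenvalues $E_1<\cdots<E_D$ of $\Hm$ are simple and, after at most one eigenstate is discarded, the numbers $J_a=\langle a|j|a\rangle$ are distinct. We call $H$ \emph{resolved} if this holds for infinitely many $m$.
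\end{definition}

The following proposition is proved in Appendix \ref{app}.

\begin{proposition} \label{gen}
For $d=2$ and any $k\ge2$, the set of $h$ for which $H$ is not resolved has Lebesgue measure zero.
\end{proposition}

\begin{theorem}[integrals of motion] \label{liom}
Suppose that $\Hm$ has simple spectrum for infinitely many $m$. Let $A=\sum_Pa_PP$ be a sum of Pauli strings with $\sum_P|a_P|<\infty$. If $A(t)=A$ for all $t$, then $A$ is a multiple of the identity.
\end{theorem}

\begin{remark}
No rate of decay is required. By the Cauchy--Schwarz inequality, the theorem covers every $A$ with $\|A-\E_rA\|_F=O(e^{-\kappa r})$ for some $\kappa>2\log d$.
\end{remark}

For unitary $A,B$ one has $\|[A(t),B]\|_F^2=2-2\Re\langle A^\dag(t)B^\dag A(t)B\rangle$. The next theorem is thus a statement about the infinite-temperature OTOC.

\begin{theorem}[scrambling] \label{otoc}
Let $H$ be resolved, let $\kappa>2\log d$, and let $A$ be a local operator that is not a multiple of the identity. There are $c,\gamma>0$ such that for every $t\in\mathbb R$, some Pauli operator $B_x$ at some site $x$ satisfies
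\begin{equation}
\|[A(t),B_x]\|_F\ge c\,e^{\gamma|t|-\kappa|x|}.
\end{equation}
\end{theorem}

The left side is at most $2\|A\|$, so $|x|\ge\gamma|t|/\kappa-O(1)$. Our main theorem lowers the threshold for $\kappa$ from the entropy at infinite temperature to the entropy at zero temperature.

\begin{definition}[residual entropy]
Let $e_0$ be the ground-state energy per site, and put
\begin{equation}
s(\beta)=\beta e_0+\lim_{n\to\infty}\frac1n\log\tr e^{-\beta H_{[0,n)}}.
\end{equation}
This function decreases from $s(0)=\log d$ and is nonnegative. The residual entropy is $s_0=\lim_{\beta\to\infty}s(\beta)$. The statement $s_0=0$ is the third law of thermodynamics.
\end{definition}

\begin{theorem}[light cone] \label{main}
Let $H$ be resolved and let $\kappa>2s_0$. There are $c,\gamma>0$ such that for every $t\in\mathbb R$, some Pauli operators $A_0$ at the origin and $B_x$ at some site $x$ satisfy
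\begin{equation} \label{rev}
\|[A_0(t),B_x]\|\ge c\,e^{\gamma|t|-\kappa|x|}.
\end{equation}
\end{theorem}

\begin{remark}
Every Lieb--Robinson bound of the form $Ce^{-\kappa(|x|-v|t|)}$ \cite{LR72} must then have $v\ge\gamma/\kappa$. In particular, (\ref{log}) fails for every $a$. If $s_0=0$, this is so for every localization length. Replacing $H$ by $-H$, one may use either edge of the spectrum to define $s_0$.
\end{remark}

\begin{corollary}[instability]
Let $d=2$ and let $h_{\rm loc}$ be any Hermitian operator on $k\ge2$ consecutive sites. Let $h=h_{\rm loc}+\alpha h'$, where $h'$ is a random Hermitian operator on these sites with an absolutely continuous law and $\|h'\|\le1$. For every $\alpha>0$, the conclusions of Theorems \ref{liom}--\ref{main} hold almost surely. If the unperturbed chain has zero residual entropy, then for every $\kappa>0$ and all sufficiently small $\alpha>0$, (\ref{rev}) holds almost surely.
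\end{corollary}

The first claim follows from Proposition \ref{gen}. For the second, note that $s_0\le s(\beta)\le s_{\rm loc}(\beta)+2\alpha\beta$, and choose $\beta$ large and then $\alpha$ small.

We now compare with earlier work. Pilatowsky-Cameo and Choi \cite{PC24} extended the thermalization theorem of Ref.~\cite{HH19} to high but finite temperature, again on a finite lattice and assuming non-degenerate gaps. Building on Shiraishi \cite{Shi19}, De Roeck, Hannani, and Mehta \cite{DHM26} proved that almost every TI qubit chain has no nontrivial strictly local conserved quantity. They left the quasi-local case open. Theorem \ref{liom} settles it for operators with summable coefficients, though not for extensive sums of such operators. Damanik, Lukic, and Yessen \cite{DLY15} proved that the Lieb--Robinson velocity is positive in periodic XY chains, using their mapping to free fermions. Lower bounds on nested commutators in interacting chains \cite{Cao21, Sir26} concern Taylor coefficients rather than long real times. We know of no earlier lower bound on the velocity that holds for almost every interaction.

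Several ingredients come from elsewhere. Gombor \cite{Gom22} used a twisted trace like our wrapping map to put integrable long-range chains on short rings. Our twist is a version of the energy-twisted boundary condition of Nakai, Guo, and Ryu \cite{NGR22}, and we construct it by modifying Araki's transfer operator \cite{Ara69}. Continuing a Bloch parameter into the complex plane goes back to Thomas \cite{Tho73}, and our use of subharmonicity is in the spirit of Herman \cite{Her83}.

The results have limits. They bound exponential tails and do not show that a front of order-one amplitude moves ballistically. The rate $\gamma$ may be tiny, as the transient localization of Ref.~\cite{YLC16} would suggest. We do not prove that $s_0=0$ is generic, or that $H$ is generically resolved when $d>2$. Nor do we rederive the finite-size thermalization estimates of Ref.~\cite{HH19}.

\section{Proofs}

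Fix a ring length $m$. Block $n\in\mathbb Z$ consists of the sites $[nm,(n+1)m)$, and we identify its operator algebra with $\End\cK$. Let $U$ be the unitary translation of the ring.

\subsection{Proof of Theorem \ref{liom}}

The \emph{wrapping map} $\pi$ from local operators to $\End\cK$ is defined on products over blocks by
\begin{equation}
\pi\Big(\bigotimes_nC_n\Big)=\cdots C_1C_0C_{-1}\cdots
\end{equation}
and extended linearly. Equivalently, the factors at all sites congruent modulo $m$ are multiplied, with larger sites on the left. Hence $\pi(TX)=U\pi(X)U^\dag$, and $\pi$ sends Pauli strings to Pauli strings up to phases. On any $m$ consecutive sites, $\pi$ is the $*$-isomorphism that places them on the ring.

\begin{lemma} \label{wrap}
For every local operator $X$, we have $\pi(\delta X)=[\Hm,\pi(X)]$.
\end{lemma}

\begin{proof}
We have $\pi(YX)=\pi(X\,T^mY)$, because for block products both sides equal $\cdots Y_1X_1Y_0X_0\cdots$. Taking $Y=h_x$, the sum defining $\pi(\delta X)$ telescopes. For large $L$,
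\begin{equation}
\sum_{|x|\le L}\pi([h_x,X])=\sum_{x=L+1}^{L+m}\pi(Xh_x)-\sum_{x=-L}^{-L+m-1}\pi(Xh_x).
\end{equation}
The terms of the first sum are $\pi(h_x)\pi(X)$, and those of the second are $\pi(X)\pi(h_x)$. Any $m$ consecutive $\pi(h_x)$ add up to $\Hm$.
\end{proof}

Let $\|\cdot\|_{\ell^1}$ be the sum of the moduli of the Pauli coefficients. This norm is submultiplicative, and $\pi$ and $\E_r$ are contractions for it. Let $\delta_r$ be the part of $\delta$ coming from terms inside $[-r,r]$, and $\partial_r$ the part coming from terms that cross its boundary.

Conservation of $A$ gives $\langle A\,\delta Y\rangle=0$ for every local $Y$. Letting $Y$ range over the operators on $[-r,r]$, we get $\delta_r\E_rA=-\E_r\partial_rA$, and so
\begin{equation}
\delta\E_rA=\partial_r\E_rA-\E_r\partial_rA.
\end{equation}
The map $\partial_r$ is bounded on $\ell^1$ uniformly in $r$, and it annihilates strings inside $[-r+k,r-k]$. Thus $\|\delta\E_rA\|_{\ell^1}\to0$, and Lemma \ref{wrap} gives $[\Hm,\pi(A)]=0$.

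If $\Hm$ has simple spectrum, then $\pi(A)$ and $U$ are both diagonal in its eigenbasis. Hence $\pi(A-TA)=0$. For any $Y\in\ell^1$ and $2r<m$,
\begin{equation}
\|\pi(Y)\|_{\ell^1}\ge\|\E_rY\|_{\ell^1}-\|Y-\E_rY\|_{\ell^1}.
\end{equation}
Letting $m,r\to\infty$ yields $A=TA$. The coefficients $a_P$ are then translation invariant and summable, so only the identity appears. \qed

\subsection{Proof of Theorem \ref{otoc}}

Given a bond and $u\ge1$, let $|X|_u$ be the infimum of $\sum_\ell u^\ell\|X_\ell\|$ over all decompositions $X=\sum_{\ell\ge0}X_\ell$ with $X_\ell$ supported within $\ell$ sites of the bond. This is a Banach algebra norm.

\begin{lemma}[\cite{Ara69}] \label{araki}
Let $\delta'=\sum_xz_x[h_x,\cdot\,]$, where the $z_x$ are complex and $|z_x|\le\Theta$. For local $X$ and every $u$, the power series $e^{\delta'}X$ converges in $|\cdot|_u$. Its norm is bounded in terms of $X,u,\Theta,k,\|h\|$ only.
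\end{lemma}

\begin{proof}
We recall the argument. Let $\delta'_\ell$ keep the terms inside the $\ell k$-neighborhood of an interval supporting $X$. Put $\Delta_0(\tau)=e^{\tau\delta'_0}X$ and $\Delta_\ell(\tau)=e^{\tau\delta'_\ell}X-e^{\tau\delta'_{\ell-1}}X$. Then
\begin{equation}
\dot\Delta_\ell=\delta'_\ell\Delta_\ell+(\delta'_\ell-\delta'_{\ell-1})\Delta_{\ell-1},\qquad\|\delta'_\ell\|=O(\ell+1),\qquad\|\delta'_\ell-\delta'_{\ell-1}\|=O(1).
\end{equation}
Iteration gives $\|\Delta_\ell(1)\|\le C^{\ell+1}/\ell!$. Since $\Theta$ is arbitrary, $z\mapsto e^{z\delta'}X$ is entire in $|\cdot|_u$.
\end{proof}

The main construction is a deformation of the wrapping map. It is proved in Subsection \ref{constr}. Below, $\|\cdot\|_p$ denotes an unnormalized Schatten norm.

\begin{lemma}[twisted wrapping] \label{twist}
Fix $\Theta>0$. For all sufficiently large $m$ there are invertible matrices $M(\theta)\in\End\cK$ and linear maps $\pi_\theta$ from local operators to $\End\cK$, with $\pi_0=\pi$, such that $M(\theta)$ and each $\pi_\theta(X)$ are holomorphic in $|\theta|<\Theta$ and the following hold.
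\begin{enumerate}
\item[(i)] $M(\theta)=e^{-\theta\Hm}-i\theta^2j+O(\theta^3)$ as $\theta\to0$. On the whole disc,
\begin{equation} \label{schwarz}
\|M(\theta)e^{\theta\Hm}-1\|\le C|\theta|^2,
\end{equation}
where $C$ is independent of $m$.
\item[(ii)] Near $\theta=0$, the matrix $K(\theta)=-\theta^{-1}\log M(\theta)$ satisfies $\pi_\theta(\delta X)=[K(\theta),\pi_\theta(X)]$.
\item[(iii)] Let $X$ be supported on the blocks $n$ with $|n|<N$, and let $(p,q)=(\infty,1)$ or $(2,2)$. Then
\begin{equation}
\|M(\theta)^N\pi_\theta(X)M(\theta)^N\|\le C_m\|e^{-\theta H_{[0,2Nm)}}\|_q\|X\|_p,
\end{equation}
where both Schatten norms are taken on $2Nm$ sites and $C_m$ is independent of $N$.
\end{enumerate}
\end{lemma}

Suppose that $\Hm$ has simple spectrum. By (i), $K(\theta)=\Hm+i\theta j+O(\theta^2)$, so the eigenvalues of $K(\theta)$ are
\begin{equation} \label{disp}
\varepsilon_a(\theta)=E_a+i\theta J_a+O(\theta^2).
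\end{equation}
The eigenvalues $\lambda_a=e^{-\theta\varepsilon_a}$ of $M(\theta)$ are therefore distinct for small $\theta\ne0$. The zero set $Z$ of the discriminant of $M(\theta)$ is thus discrete, and it contains $0$. Starting from a small $\theta\ne0$, we can continue $\lambda_a$, its rank-one spectral projection $Q_a$, and $\varepsilon_a=-\theta^{-1}\log\lambda_a$ analytically along any path in the disc that avoids $Z$. Define
\begin{equation}
\omega_{ab}(X)=Q_a\pi_\theta(X)Q_b.
\end{equation}
By (ii) and the identity theorem, and by (iii), at every point of such a path we have
\begin{align}
\omega_{ab}(\delta X)&=(\varepsilon_a-\varepsilon_b)\,\omega_{ab}(X),\label{bloch}\\
\|\omega_{ab}(X)\|&\le C_{m,\theta}\,|\lambda_a\lambda_b|^{-N}\|e^{-\theta H_{[0,2Nm)}}\|_q\|X\|_p.\label{amp}
\end{align}
For $X$ supported on $[-r,r]$ we may take $N=\lceil r/m\rceil+1$.

The next lemma turns these Bloch waves into lower bounds. Let $\|\cdot\|_*$ be either $\|\cdot\|$ or $\|\cdot\|_F$, and put
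\begin{equation}
S_\kappa(Y)=\sup_{x,B_x}e^{\kappa|x|}\|[Y,B_x]\|_*,
\end{equation}
where $B_x$ ranges over the Pauli operators at $x$.

\begin{lemma} \label{growth}
Let $\omega$ be a matrix-valued linear map on local operators with $\omega\circ\delta=\Omega\omega$ and $\Omega\ne0$. Suppose that $\|\omega(X)\|\le Ce^{\kappa'r}\|X\|_*$ whenever $X$ is supported on $[-r,r]$. For each $\kappa>\kappa'\ge0$ there is $c>0$ such that
\begin{equation}
S_\kappa(X(t))\ge c\,e^{-t\Im\Omega}\|\omega(X)\|
\end{equation}
for all local $X$ and all real $t$.
\end{lemma}

\begin{proof}
Note that $\omega(1)=0$, since $\delta1=0$. With $\E_{-1}Y=\langle Y\rangle$, the formula $\omega(Y)=\sum_{r\ge0}\omega(\E_rY-\E_{r-1}Y)$ extends $\omega$ continuously in $|\cdot|_u$ for $u>e^{\kappa'}$. By Lemma \ref{araki} we may apply $\omega$ term by term to the series $e^{it\delta}X$. This gives $\omega(X(t))=e^{it\Omega}\omega(X)$.

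Tracing out a site is the same as averaging over conjugations by its Pauli operators. Hence $\|\E_rY-\E_{r-1}Y\|_*\le2e^{-\kappa r}S_\kappa(Y)$. Summing over $r$ gives $\|\omega(Y)\|\le C'S_\kappa(Y)$, and we take $Y=X(t)$.
\end{proof}

To prove the theorem, let $\Theta=1$ and take a large ring with non-degenerate currents. We claim that $\langle a|\pi(A)|b\rangle\ne0$ for some $a,b$ with $J_a\ne J_b$. Otherwise, the off-diagonal entries of $\pi(A)$ lie in the row and column of the discarded eigenstate. Since $U$ is diagonal, $\pi(A-TA)$ then has rank at most $2$. But $A-TA$ is nonzero and acts on a fixed number $\nu$ of sites, so this rank is at least $d^{m-\nu}$. For large $m$ this is a contradiction.

For small real $\theta\ne0$ it follows that $\omega_{ab}(A)\ne0$. By (\ref{disp}), $\Im(\varepsilon_a-\varepsilon_b)=\theta(J_a-J_b)+O(\theta^2)$, which takes either sign according to the sign of $\theta$. With $p=q=2$, the right side of (\ref{amp}) is at most $C_{m,\theta}\,e^{O(|\theta|)Nm}d^{2Nm}\|X\|_F$. Thus Lemma \ref{growth} applies with $\kappa'=2\log d+O(|\theta|)<\kappa$. Using one value of $\theta$ for $t\ge0$ and one of the opposite sign for $t<0$ gives $S_\kappa(A(t))\ge ce^{\gamma|t|}$. \qed

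\subsection{Proof of Theorem \ref{main}}

We now take $\Re\theta$ large, so that the trace norm in (\ref{amp}) is a partition function at low temperature. The difficulty is that $M(\theta)$ is far from normal, so its eigenvalues could be much smaller than its singular values. The following lemma shows that this does not happen everywhere.

\begin{lemma} \label{large}
Let $\rho>0$ and $\Theta=2\rho+1$. There is $C'$, independent of $m$, with the following property. For every large ring with simple spectrum there is $\theta$ with $\Re\theta>\rho$ and $|\theta|<\Theta$ such that any two of the three largest eigenvalues of $M(\theta)$, in modulus, satisfy
\begin{equation} \label{pair}
\log|\lambda\lambda'|>-(E_2+E_3)\Re\theta-C'.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(\theta)$ be the logarithm of the spectral radius of the third exterior power of $M(\theta)$. This is the sum of $\log|\lambda|$ over the three largest eigenvalues. It is continuous, and it is subharmonic by Vesentini's theorem \cite{Ves68} that the logarithm of the spectral radius of a holomorphic matrix function is subharmonic.

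Put $\Sigma=E_1+E_2+E_3$. For $\Re\theta\ge0$, (\ref{schwarz}) gives $f(\theta)\le3C|\theta|^2-\Sigma\,\Re\theta$. On the disc $|\theta-\rho|\le\rho$ we have $|\theta|^2\le2\rho\,\Re\theta$. Therefore
\begin{equation}
\psi(\theta)=(6C\rho-\Sigma)\Re\theta-f(\theta)
\end{equation}
is nonnegative and superharmonic on this disc. By (\ref{disp}), $\psi(\beta)/\beta\to6C\rho$ as $\beta\downarrow0$ along the real axis.

The Poisson kernel of the disc at the point $\beta\in(0,\rho)$ is at least $\beta/(2\rho-\beta)$. So the mean of $\psi$ over the boundary circle is at most $(2\rho-\beta)\psi(\beta)/\beta$, and in the limit at most $12C\rho^2$. Hence $\psi\le24C\rho^2$ at some point of the half-circle $\Re\theta>\rho$. At that point $f(\theta)\ge-\Sigma\,\Re\theta-24C\rho^2$. Finally, (\ref{schwarz}) bounds every eigenvalue in modulus by $(1+C\Theta^2)e^{-E_1\Re\theta}$. Removing one of the three eigenvalues proves (\ref{pair}).
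\end{proof}

Choose $\rho$ with $2s(\rho)<\kappa$, and take a large ring with non-degenerate currents. By continuity, (\ref{pair}) holds for three eigenvalue branches throughout some small open disc $W\subset\{\Re\theta>\rho,\ |\theta|<\Theta\}$ that avoids $Z$. Label the branches by continuation along a fixed path from near $0$. Two of the three labels, say $a$ and $b$, are not discarded, so $J_a\ne J_b$.

By (\ref{disp}), $\varepsilon_a-\varepsilon_b$ is not constant on $W$. Regard $|a\rangle\langle b|$ and $|b\rangle\langle a|$ as operators on block $0$. The functions $\omega_{ab}(|a\rangle\langle b|)$ and $\omega_{ba}(|b\rangle\langle a|)$ are nonzero near $\theta=0$, so their zeros in $W$ are isolated. By the open mapping theorem we can fix $\theta\in W$ at which both are nonzero and
\begin{equation}
\gamma:=|\Im(\varepsilon_a-\varepsilon_b)|>0.
\end{equation}

Let $\beta=\Re\theta$. Take a ground state of $H_{[2,m)}$ tensored with arbitrary states of the sites $0$ and $1$. The min-max principle then gives $E_3\le me_0+o(m)$. By (\ref{pair}),
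\begin{equation}
|\lambda_a\lambda_b|^{-N}\le e^{Nm(2\beta e_0+\eta_m)},
\end{equation}
where $\eta_m\to0$ as $m\to\infty$. Also, as $N\to\infty$,
\begin{equation}
\|e^{-\theta H_{[0,2Nm)}}\|_1=\tr e^{-\beta H_{[0,2Nm)}}=e^{2Nm(s(\beta)-\beta e_0+o(1))}.
\end{equation}
The ground-state energy cancels in the product, and $s(\beta)\le s(\rho)$. So if $m$ was taken large enough, (\ref{amp}) shows that $\omega_{ab}$ and $\omega_{ba}$ satisfy the hypothesis of Lemma \ref{growth} in operator norm with some $\kappa'<\kappa$.

The two frequencies are opposite. Hence for every $t$, one of $X=|a\rangle\langle b|$ and $X=|b\rangle\langle a|$ has $S_\kappa(X(t))\ge ce^{\gamma|t|}$. Expand $X$ in Pauli strings on block $0$ and use
\begin{equation}
S_\kappa(YY')\le S_\kappa(Y)\|Y'\|+\|Y\|S_\kappa(Y'),\qquad S_\kappa(T^xY)\le e^{\kappa|x|}S_\kappa(Y).
\end{equation}
This gives $S_\kappa(X(t))\le C_m\max_{A_0}S_\kappa(A_0(t))$, which proves (\ref{rev}). \qed

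\subsection{Proof of Lemma \ref{twist}} \label{constr}

We work on the half-line $[0,\infty)$. Constants are uniform in $|\theta|<\Theta$, and are independent of $m$ unless marked otherwise.

\paragraph{Cutting the exponential.} At the bond $(Nm-1,Nm)$, write $H_{[0,\infty)}=H_L+V+H_R$, where $V$ contains the terms that cross the bond. Set
\begin{equation}
F_N=e^{-\theta H_L},\qquad G_N=e^{\theta H_R}e^{-\theta(H_L+V+H_R)}e^{\theta H_L},
\end{equation}
understood as a limit of finite chains. Differentiation shows that $G_N=G(1)$, where $G(0)=1$ and
\begin{equation} \label{ode}
G'(\tau)=-\theta\,G(\tau)\,e^{\theta\ad((1-\tau)H_R-\tau H_L)}V.
\end{equation}
By Lemma \ref{araki}, $G_N^{\pm1}$ is holomorphic and bounded in $|\cdot|_u$ about this bond, for every $u$ and uniformly in $N$. Taking partial traces, we may write
\begin{equation} \label{tails}
G_N=\sum_{\ell\ge0}g_\ell,\qquad\|g_\ell\|\le C_uu^{-\ell}\quad\text{for every }u,
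\end{equation}
with $g_\ell$ supported within $\ell$ sites of the bond. The coefficient of $\theta^n$ in $G_N$ is supported within $nk$ sites of the bond.

\paragraph{The transfer operator.} Let $\Phi$ wrap block $0$ onto block $1$ and then shift back:
\begin{equation}
\Phi(C\otimes Y)=T^{-m}(Y)\,C,
\end{equation}
for $C$ on block $0$ and $Y$ on the blocks $n\ge1$. Up to the shift, $\Phi^N$ is multiplication by a permutation of the blocks $0,\ldots,N$ followed by the trace over the blocks $0,\ldots,N-1$. So $\|\Phi(X)\|\le D\|X\|$, and $\Phi^N$ does not increase the trace norm. The following rules are immediate on products over blocks:
\begin{align}
\Phi(YX)&=T^{-m}(Y)\,\Phi(X)&&\text{for $Y$ on the blocks $n\ge1$},\label{r1}\\
\Phi(XC)&=\Phi(X)\,C&&\text{for $C$ on block $0$},\label{r2}\\
\Phi(XY)&=\Phi(X)\,T^{-m}(Y)&&\text{for $Y$ on the blocks $n\ge2$},\label{r3}\\
\Phi^N(YX)&=\Phi^N(X\,T^mY)&&\text{for $Y$ on the blocks $0,\ldots,N-1$}.\label{r4}
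\end{align}
Define $\cL Y=\Phi(G_1F_1Y)$. Since $G_NF_N=e^{\theta H_{[Nm,\infty)}}e^{-\theta H_{[0,\infty)}}$, rule (\ref{r1}) gives
\begin{equation} \label{iter}
\cL^NY=\Phi^N(G_NF_NY).
\end{equation}

Decompose $Y=\sum_{n\ge0}Y_n$ so that $Y_0+\cdots+Y_n$ is the normalized partial trace of $Y$ onto the blocks $0,\ldots,n$. For $w\ge2$, let $\mathfrak B_w$ be the Banach space with norm $\|Y\|_{(w)}=\sum_nw^{mn}\|Y_n\|$. An operator $X$ on the blocks $0,\ldots,n$ has $\|X\|_{(w)}\le4w^{mn}\|X\|$.

Put $\Lambda=e^{\Theta\|h\|m}$, which bounds $\|F_1^{\pm1}\|$ and $\|e^{\pm\theta\Hm}\|$. For $N=1$, let $g=\sum_{\ell\le m/2}g_\ell$ and
\begin{equation}
M_0=\pi(g)F_1,\qquad\cL_0Y=M_0Y_0.
\end{equation}
The operator $g$ is supported on at most $m$ consecutive sites and is close to $G_1$. So $\|\pi(g)^{\pm1}\|\le C_0$ for large $m$, with a constant $C_0\ge1$.

For $n\ge1$, the operator $\Phi(g_\ell F_1Y_n)$ is supported on the blocks below $\max(n,\lceil\ell/m\rceil)$. Its norm in $\mathfrak B_w$ is therefore at most $4D\Lambda w^{m(n-1)+\ell}\|g_\ell\|\|Y_n\|$. For $n=0$, only the terms with $\ell>m/2$ contribute to $\cL-\cL_0$, and each contributes at most $4D\Lambda w^\ell\|g_\ell\|\|Y_0\|$. With (\ref{tails}) these estimates give
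\begin{equation}
\eta:=\|\cL-\cL_0\|\le C_wD\Lambda w^{-m}.
\end{equation}
They also show that $\cL$ is a holomorphic family of bounded operators. Fix $w=2de^{2\Theta\|h\|}$, so that $\eta\Lambda\to0$ as $m\to\infty$.

\paragraph{Reduction to the ring.} On the circle $|z|=1/(2C_0\Lambda)$, the resolvent of $\cL_0$ has norm at most $2C_0\Lambda$. For large $m$, the circle thus lies in the resolvent set of $\cL$. Let $\cP$ be the Riesz projection of $\cL$ for the spectrum outside the circle. It is holomorphic in $\theta$, and it differs from the projection $Y\mapsto Y_0$ by $O(\eta\Lambda)$ in norm. It therefore maps the operators on block $0$ bijectively onto its range.

By (\ref{r2}), $\cL$ and $\cP$ commute with right multiplication by operators on block $0$. With $R=\cP1$, we can consequently write
\begin{equation}
\cP Y=R\,\varphi(Y),\qquad\varphi(Y)=R_0^{-1}(\cP Y)_0\in\End\cK.
\end{equation}
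Here $\|\varphi\|\le2$ for large $m$. For $C$ on block $0$ we have $\varphi(C)=C$ and $\varphi(YC)=\varphi(Y)C$. Define $M=\varphi(\cL1)$. Since $\cL$ commutes with $\cP$,
\begin{equation} \label{eig}
\cL R=RM,\qquad\varphi(\cL Y)=M\varphi(Y).
\end{equation}
Moreover $\|M-M_0\|=\|\varphi((\cL-\cL_0)1)\|\le2\eta$, so $M$ is invertible. For large $m$ the same construction also works with $dw$ in place of $w$ and the same circle. The two resolvents agree on the smaller space, so $R\in\mathfrak B_{dw}$.

For local $X$ on the blocks $n\ge1$, define $\pi_\theta(X)=\varphi(RX)$. By (\ref{r3}) and (\ref{eig}), $\cL(R\,T^mX)=RMX=RXM$. Hence
\begin{equation} \label{cov}
M\pi_\theta(T^mX)=\pi_\theta(X)M.
\end{equation}
This relation extends $\pi_\theta$ uniquely to all local operators on $\mathbb Z$. At $\theta=0$ we have $\cL=\Phi$, $R=1$, and $M=1$. Since $\Phi^NX=\pi(X)$ for large $N$, (\ref{eig}) gives $\pi_0=\pi$.

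\paragraph{Proof of (i).} By (\ref{ode}),
\begin{equation}
G_1=1-\theta V+\tfrac12\theta^2\big(V^2+[H_L-H_R,V]\big)+O(\theta^3).
\end{equation}
On the displayed terms $\Phi$ acts as $\pi$, and $\varphi$ is the identity on block $0$. So $MF_1^{-1}$ is given to second order by the same expression, placed on the ring. The expansion of $e^{-\theta\Hm}F_1^{-1}$ differs from it only in having $H_L+H_R$ in place of $H_L-H_R$. Since $\pi([H_R,V])=ij$, the Taylor expansion in (i) follows.

Next,
\begin{equation}
\|Me^{\theta\Hm}\|\le C_0\|F_1e^{\theta\Hm}\|+2\eta\Lambda.
\end{equation}
The product $F_1e^{\theta\Hm}$ is an ordered exponential of $\theta e^{-\tau\theta\ad H_{[0,m)}}\pi(V)$ over $0\le\tau\le1$. Here $\pi(V)$ is a sum of boundedly many products of two local operators, one at each end of the block. By Lemma \ref{araki}, the ordered exponential is bounded independently of $m$. Thus $Me^{\theta\Hm}-1$ is uniformly bounded on the disc and vanishes to second order at $0$. The Schwarz lemma gives (\ref{schwarz}).

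\paragraph{Proof of (ii).} We work with formal power series in $\theta$. The Taylor coefficients of $\cL$ map local operators to local operators. The resolvent $(z-\Phi)^{-1}$ preserves the finite-dimensional space of operators on the blocks $0,\ldots,n$, because $\Phi$ does. Expanding the Riesz integral, we see that every Taylor coefficient of $R$ is local.

Fix $n$ and compute modulo $\theta^n$. Place a local $X$ far to the right of the support of $R$, and then take $N$ large. The operator $\tilde X=e^{-\theta\delta}X$ is then supported well inside $[0,Nm)$, and $G_NF_NRX=\tilde XG_NF_NR$. By (\ref{iter}) and (\ref{r4}),
\begin{equation}
\cL^N(RX)=\cL^N(R\,T^m\tilde X).
\end{equation}
Applying $\varphi$ gives $\pi_\theta(X)=\pi_\theta(T^m\tilde X)=M^{-1}\pi_\theta(\tilde X)M$. By (\ref{cov}), this holds wherever $X$ is placed. As $n$ is arbitrary,
\begin{equation}
\pi_\theta\circ e^{-\theta\delta}=e^{-\theta\ad K}\circ\pi_\theta
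\end{equation}
as formal series. Both exponentials are $1+O(\theta)$, so $\pi_\theta$ also intertwines their formal logarithms. This is (ii), whose two sides converge near $0$.

\paragraph{Proof of (iii).} Put $X'=T^{Nm}X$, which is supported on the blocks $1,\ldots,2N-1$. By (\ref{cov}), (\ref{eig}), and (\ref{iter}),
\begin{equation}
M^N\pi_\theta(X)M^N=M^{2N}\pi_\theta(X')=\sum_{\ell,n}\varphi\big(\Phi^{2N}(g_\ell F_{2N}R_nX')\big).
\end{equation}
The operator $g_\ell F_{2N}R_nX'$ is supported on the first $2N+\nu$ blocks, where $\nu=1+\lceil\ell/m\rceil+n$. By H\"older's inequality, its trace norm on these blocks is at most
\begin{equation}
D^\nu\|g_\ell\|\|R_n\|\|F_{2N}\|_q\|X\|_p.
\end{equation}
Its image under $\Phi^{2N}$ is supported on $\nu$ blocks and obeys the same bound in operator norm. The whole sum is therefore at most
\begin{equation}
8\,\|F_{2N}\|_q\|X\|_p\sum_{\ell,n}(dw)^{m\nu}\|g_\ell\|\|R_n\|.
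\end{equation}
By (\ref{tails}) and $R\in\mathfrak B_{dw}$, the last sum is bounded independently of $N$. \qed

\appendix

\section{Spectrum and currents} \label{app}

We prove Proposition \ref{gen} by showing that, for each prime $m\ge4k$, almost every $h$ has non-degenerate currents on the ring of length $m$. The method is to reduce to one free-fermion example at prime length. Keating, Linden, and Wells \cite{KLW15} used it to prove that the spectrum is generically simple.

Allow $h$ to be an arbitrary complex matrix, and let $\chi(z)=\det(z-\Hm)$. When the spectrum is simple,
\begin{equation}
J_a=\frac{\tr\big(j\operatorname{adj}(E_a-\Hm)\big)}{\chi'(E_a)}.
\end{equation}
Consider
\begin{equation}
\mathcal W=\sum_c\ \prod_{a<b,\ a,b\ne c}(J_a-J_b)^2.
\end{equation}
This is symmetric in the eigenvalues. Its product with a sufficiently high power of the discriminant of $\chi$ is a polynomial in the entries of $h$ that vanishes whenever the spectrum is degenerate. Wherever this polynomial is nonzero, the ring has non-degenerate currents. A nonzero polynomial vanishes only on a null set of Hermitian matrices. It therefore suffices to find one complex $h$ with simple spectrum and $\mathcal W\ne0$.

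Let $\mu$ be transcendental, and take hopping in one direction only:
\begin{equation}
h=|0\rangle\langle1|\otimes|1\rangle\langle0|+\mu\,|1\rangle\langle1|\otimes1
\end{equation}
on the sites $0$ and $1$, extended by the identity to $k$ sites. After the Jordan--Wigner transformation,
\begin{equation}
h_x=c_{x+1}^\dag c_x+\mu c_x^\dag c_x,\qquad j=i[h_{-1},h_0]=-i\big(c_1^\dag c_{-1}+\mu c_0^\dag c_{-1}\big).
\end{equation}
The boundary condition is periodic for odd particle number and antiperiodic for even particle number. Let $\zeta=e^{2\pi i/m}$. Since $m$ is odd, the one-particle shift has eigenvalues $\pm\zeta^y$, $y\in\mathbb Z_m$, with the upper sign in the periodic case. The eigenstates are labeled by subsets $S\subset\mathbb Z_m$, and
\begin{equation}
E_S=\mu|S|-(-1)^{|S|}\sum_{y\in S}\zeta^y,\qquad J_S=-\frac im\Big(\sum_{y\in S}\zeta^{2y}-\mu(-1)^{|S|}\sum_{y\in S}\zeta^y\Big).
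\end{equation}

Because $m$ is prime, the only rational relations among the $\zeta^y$ are multiples of $\sum_y\zeta^y=0$. Two different subsets thus have the same sum of $\zeta^y$, or of $\zeta^{2y}$, only if they are $\emptyset$ and $\mathbb Z_m$. Comparing coefficients of $\mu$, we find that all $E_S$ are distinct, and that the only coincidence among the currents is $J_\emptyset=J_{\mathbb Z_m}=0$. Exactly two summands of $\mathcal W$ are then nonzero, and they are equal. Hence $\mathcal W\ne0$. A countable union over the primes $m$ completes the proof. \qed

\end{document}
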